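\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Chv\'atal--Erd\H os theorem for supereulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Chv\'atal and Erd\H os states that a graph on at least three vertices is Hamiltonian if its connectivity is at least its independence number. The corresponding statement for digraphs is false. In 2011 Bang-Jensen and Thomass\'e conjectured a version for arcs: a digraph whose arc-connectivity is at least its independence number has a spanning closed trail.

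We prove this conjecture. In fact, it is enough that each non-empty proper set of vertices $Y$ is entered by at least $\alpha(D[Y])$ arcs. More generally, we give a cut condition for the existence of a connected spanning subgraph in which the difference between out-degree and in-degree is prescribed at every vertex. We deduce sharp conditions for spanning trails with given ends, and for spanning closed trails which use some given arcs and avoid others. We close with a few questions.
\end{abstract}

\section{Introduction}

A bound on the independence number of a graph often forces a spanning structure. The best known instance is the theorem of Chv\'atal and Erd\H os \cite{CE}: a graph on at least three vertices has a Hamilton cycle whenever its connectivity is at least its independence number. There are also classical results of this type for digraphs. Camion \cite{Cam} proved that every strongly connected tournament has a Hamilton cycle. Gallai and Milgram \cite{GM} showed that the vertices of a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths, and Bessy and Thomass\'e \cite{BT} showed that they can be covered by $\alpha$ directed cycles if the digraph is strongly connected. However, the Chv\'atal--Erd\H os theorem itself does not extend to digraphs. We refer to the survey of Jackson and Ordaz \cite{JO}, and to Li and Ning \cite{LN} for recent work on Hamilton cycles under conditions of this kind.

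We show that the theorem does extend if arcs take over the role of vertices, in both the hypothesis and the conclusion.

All digraphs in this article are finite and have no loops. Parallel arcs and opposite arcs are allowed. Let $D$ be a digraph with vertex set $V$ and arc set $E(D)$. For $Z\subseteq V$, let $d^{+}(Z)$ and $d^{-}(Z)$ be the numbers of arcs leaving and entering $Z$. If $|V|\ge 2$, the \emph{arc-connectivity} of $D$ is
\begin{equation*}
\lambda(D):=\min\big\{d^{+}(Z):\ \emptyset\neq Z\subsetneq V\big\}\, .
\end{equation*}
The \emph{independence number} $\alpha(D)$ is the largest size of a set of vertices that spans no arc; it is $0$ if there are no vertices. A \emph{trail} is a directed walk which repeats no arc, and it is \emph{spanning} if it visits every vertex. A digraph with a spanning closed trail is called \emph{supereulerian}.

In 2011 Bang-Jensen and Thomass\'e conjectured that every digraph with $\lambda(D)\ge \alpha(D)$ is supereulerian (see \cite{BM}). Bang-Jensen and Maddaloni \cite{BM} proved this for semicomplete multipartite digraphs and for quasi-transitive digraphs, and they proved the analogous statement for undirected graphs. They also showed that the hypothesis guarantees a cover of the vertices by disjoint closed trails, so that the difficulty lies in making the cover connected. Algefari and Lai \cite{AL} proved the variant in which the independence number is replaced by the matching number. To our knowledge, the conjecture has remained open even for $\alpha(D)=2$. Our main result settles it in full.

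\begin{theorem}\label{main}
Every digraph $D$ with at least two vertices and $\lambda(D)\ge\alpha(D)$ has a spanning closed trail.
\end{theorem}

\begin{remark}
The inequality cannot be weakened for any value of $\alpha(D)$. Section \ref{examplesec} contains, for each $k\ge 1$, arbitrarily large oriented graphs with $\alpha(D)=k$ and $\lambda(D)=k-1$ which are not supereulerian.
\end{remark}

By Euler's theorem, a spanning closed trail is the same as a connected spanning subgraph in which every vertex has equal in-degree and out-degree. (Here and below, \emph{connected} refers to the underlying undirected graph.) Our proof needs subgraphs with other imbalances as well. For a function $b:V\to\mathbb{Z}$, write $b(Z)=\sum_{v\in Z}b(v)$. Suppose that $b(V)=0$. Gale's theorem on flows \cite{Gale} says that $D$ has a spanning subgraph in which the out-degree minus the in-degree of each vertex $v$ is $b(v)$ if and only if $d^{+}(Z)\ge b(Z)$ for all $Z$. We prove that a slack of $\alpha(D-Z)$ in these inequalities pays for connectivity.

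\begin{theorem}\label{general}
Let $D$ be a digraph and let $b:V\to \mathbb{Z}$ satisfy $b(V)=0$. Suppose that
\begin{equation}\label{cutcond}
d^{+}(Z)\ \ge\ b(Z)+\alpha(D-Z)\qquad\text{whenever}\quad \emptyset\ne Z\subsetneq V\, .
\end{equation}
Then $D$ has a connected spanning subgraph $F$ with $d^{+}_{F}(v)-d^{-}_{F}(v)=b(v)$ for every $v\in V$.
\end{theorem}

Taking $b=0$ and $Y=V\sm Z$ gives the following local condition, which implies Theorem \ref{main}.

\begin{corollary}\label{local}
If $d^{-}(Y)\ge \alpha(D[Y])$ for every non-empty proper subset $Y$ of $V$, then $D$ is supereulerian.
\end{corollary}

With a little more connectivity one may also choose the ends of the trail, or decide in advance about some of its arcs.

\begin{theorem}\label{prescribed}
Let $D$ be a digraph with at least two vertices.
\begin{itemize}
\item[(i)] If $\lambda(D)\ge\alpha(D)+1$, then for any two distinct vertices $x,y$ there is a spanning trail from $x$ to $y$.
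\item[(ii)] Let $P$ and $Q$ be disjoint sets of arcs. If $\lambda(D)\ge \alpha(D)+|P|+|Q|$, then there is a spanning closed trail which uses every arc of $P$ and no arc of $Q$.
\end{itemize}
\end{theorem}

\begin{remark}
Both bounds are sharp for all values of the parameters. The case $\alpha(D)=1$ was studied by Bang-Jensen, Havet and Yeo \cite{BHY}. For that case they proved (i), and they conjectured (ii) with $P=\emptyset$; see also \cite{BDY}.
\end{remark}

The proofs are elementary, and use no outside result other than Euler's theorem. We move a single unit of imbalance through the digraph while keeping the subgraph connected, and we study the set of vertices at which this unit can be placed. Considering the set of all possible ends is an idea familiar from P\'osa's work on Hamilton cycles \cite{Posa}. Our last step, in which an arc between two loose ends yields an improvement, follows the proof of the Gallai--Milgram theorem \cite{GM}.

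\medskip
The article is organised as follows. In Section \ref{imbalancesec} we state the key proposition, and deduce Theorem \ref{general} from it. The proposition is proved in Section \ref{endsec}. In Section \ref{prescribedsec} we prove Theorem \ref{prescribed}. Section \ref{examplesec} gives the examples which show that Theorems \ref{main} and \ref{prescribed} are sharp, and Section \ref{concsec} contains some remarks and open questions.

\section{Subgraphs with Prescribed Imbalance}\label{imbalancesec}

We first fix some notation. We identify a set of arcs $F\subseteq E(D)$ with the spanning subgraph $(V,F)$. In particular, $F$ is connected only if it connects \emph{all} of $V$. For $K\subseteq V$ we denote by $F[K]$ the subgraph of $F$ induced on $K$, and we put $F-z=F[V\sm\{z\}]$ for a vertex $z$. Components are regarded as sets of vertices. An arc from $u$ to $v$ is written $uv$; when there are parallel arcs, this always refers to one particular copy. We write $\one_{v}$ for the indicator function of the vertex $v$, and we define the \emph{imbalance} of $F$ by
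\begin{equation*}
\partial F(v):=d^{+}_{F}(v)-d^{-}_{F}(v)\, .
\end{equation*}
Thus an arc $uv$ contributes $\one_{u}-\one_{v}$ to $\partial F$, and $\partial F(V)=0$.

\begin{definition}
Let $\sigma:V\to\mathbb{Z}$ satisfy $\sigma(V)=1$. A \emph{$\sigma$-subgraph} of $D$ is a connected set $F\subseteq E(D)$ such that
\begin{equation*}
\partial F=\sigma-\one_{t}
\end{equation*}
for some vertex $t$. We call $t$ the \emph{end} of $F$.
\end{definition}

For example, if $\sigma=\one_{s}$, then a $\sigma$-subgraph with end $t$ is the arc set of a spanning trail from $s$ to $t$. The following proposition allows us to move the end into a given set $M$.

\begin{proposition}\label{move}
Let $D$ be a digraph, let $\sigma:V\to\mathbb{Z}$ satisfy $\sigma(V)=1$, and let $M\subseteq V$. Suppose that
\begin{equation}\tag{$\star$}
d^{+}(Z)\ \ge\ \sigma(Z)+\alpha(D-Z)\qquad\text{whenever}\quad\emptyset\ne Z\subseteq V\sm M\, .
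\end{equation}
If $D$ has a $\sigma$-subgraph, then it has one whose end lies in $M$.
\end{proposition}

We postpone the proof to the next section, and first show how the proposition is used.

\begin{proof}[Proof of Theorem \ref{general}]
The digraph $D$ is connected. Otherwise, since $b(V)=0$, some component $Z\neq V$ would have $b(Z)\ge 0$, and this contradicts (\ref{cutcond}) because $d^{+}(Z)=0$ and $\alpha(D-Z)\ge 1$.

We may therefore choose a connected set $F\subseteq E(D)$ which minimises
\begin{equation*}
\sum_{v\in V}|\partial F(v)-b(v)|\, .
\end{equation*}
Suppose that $\partial F\ne b$. Both functions sum to zero, so there is a vertex $t$ with $\partial F(t)<b(t)$, and the set
\begin{equation*}
M:=\{v\in V:\ \partial F(v)>b(v)\}
\end{equation*}
is non-empty. Put $\sigma=\partial F+\one_{t}$, so that $F$ is a $\sigma$-subgraph with end $t$. We have $\sigma(v)\le b(v)$ for all $v\notin M$, and every subset of $V\sm M$ is a proper subset of $V$. Hence $(\star)$ follows from (\ref{cutcond}).

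By Proposition \ref{move} there are a vertex $t'\in M$ and a connected set $F'$ with $\partial F'=\partial F+\one_{t}-\one_{t'}$. Replacing $F$ by $F'$ decreases the above sum by two, a contradiction.
\end{proof}

\section{Moving the End}\label{endsec}

This section is devoted to the proof of Proposition \ref{move}. Suppose that the proposition is false, and fix for the whole section a counterexample $(D,\sigma,M)$ with as few vertices as possible. Define
\begin{equation*}
X:=\{t\in V:\ t\text{ is the end of some $\sigma$-subgraph of }D\}\, .
\end{equation*}
Then $X$ is non-empty and disjoint from $M$. Our aim is to show that $X$ violates $(\star)$.

There are two simple ways to move the end $t$ of a $\sigma$-subgraph $F$.
\begin{itemize}
\item[(A)] If $ty$ is an arc of $D$ which is not in $F$, then $F\cup\{ty\}$ is a $\sigma$-subgraph with end $y$.
\item[(B)] If $zt$ is an arc of $F$, then $F\sm\{zt\}$ has imbalance $\sigma-\one_{z}$. If it is connected, it is thus a $\sigma$-subgraph with end $z$.
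\end{itemize}
The minimality of $D$ provides a third way: we may rebuild $F$ inside a connected part of it. This is the only place where minimality is used.

\begin{lemma}\label{rebuild}
Let $F$ be a $\sigma$-subgraph with end $t$, and let $K\subsetneq V$ be such that $t\in K$ and $F[K]$ is connected. Then there is a $\sigma$-subgraph $F'$, with end $t'\in K$, such that $F'[K]$ is connected, $F'$ differs from $F$ only in arcs with both ends in $K$, and at least one of the following holds.
\begin{itemize}
\item[(a)] The vertex $t'$ is the head of an arc of $F$ which enters $K$.
\item[(b)] The vertex $t'$ is the tail of an arc of $E(D)\sm F$ which leaves $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in K$, let $i(v)$ be the number of arcs of $F$ from $V\sm K$ to $v$, and let $o(v)$ be the number of arcs of $F$ from $v$ to $V\sm K$. Define $\sigma_{K}:K\to\mathbb{Z}$ by
\begin{equation*}
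\sigma_{K}(v):=\sigma(v)+i(v)-o(v)\, .
\end{equation*}
The imbalance of $F[K]$ is $\sigma_{K}-\one_{t}$. So $\sigma_{K}(K)=1$, and $F[K]$ is a $\sigma_{K}$-subgraph of $D[K]$. Let $M_{K}$ consist of $M\cap K$, the heads of the arcs of $F$ which enter $K$, and the tails of the arcs of $E(D)\sm F$ which leave $K$.

We check that $(D[K],\sigma_{K},M_{K})$ satisfies $(\star)$. Let $\emptyset\ne Z\subseteq K\sm M_{K}$. Then $i(Z)=0$, and all arcs of $D$ from $Z$ to $V\sm K$ belong to $F$. Therefore
\begin{equation*}
d^{+}_{D[K]}(Z)=d^{+}_{D}(Z)-o(Z)\qquad\text{and}\qquad \sigma_{K}(Z)=\sigma(Z)-o(Z)\, .
\end{equation*}
Since $Z$ is disjoint from $M$, condition $(\star)$ for $D$ gives
\begin{equation*}
d^{+}_{D[K]}(Z)-\sigma_{K}(Z)=d^{+}_{D}(Z)-\sigma(Z)\ge\alpha(D-Z)\ge\alpha(D[K]-Z)\, .
\end{equation*}

As $|K|<|V|$, it follows that $D[K]$ has a $\sigma_{K}$-subgraph $G$ whose end $t'$ lies in $M_{K}$. Let $F'$ be obtained from $F$ by replacing the arcs of $F[K]$ with those of $G$. Since $F$ is connected and $G$ connects $K$, the set $F'$ is connected. Its imbalance is $\partial F+\one_{t}-\one_{t'}=\sigma-\one_{t'}$, so it is a $\sigma$-subgraph with end $t'$. In particular $t'\in X$, and so $t'\notin M$. By the definition of $M_{K}$, either (a) or (b) holds.
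\end{proof}

The next two lemmas show that a vertex outside $X$ is a leaf of every $\sigma$-subgraph.

\begin{lemma}\label{onearc}
Let $z\in V\sm X$, let $F$ be a $\sigma$-subgraph, and let $K$ be the component of $F-z$ which contains the end of $F$.
\begin{itemize}
\item[(i)] Exactly one arc of $F$ joins $z$ and $K$, and it is directed from $z$ to $K$.
\item[(ii)] The head of this arc is the end of a $\sigma$-subgraph which has the same arcs incident with $z$ as $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the $\sigma$-subgraphs $F^{*}$ which have the same arcs incident with $z$ as $F$, and for which the component $K^{*}$ of $F^{*}-z$ containing the end of $F^{*}$ includes $K$. One of them is $F$. Choose one with $|K^{*}|$ as large as possible, and apply Lemma \ref{rebuild} to $F^{*}$ and $K^{*}$. We obtain a $\sigma$-subgraph $F'$ with end $t'\in K^{*}$. The arcs incident with $z$ have not changed, and $K^{*}$ is a component of $F'-z$.

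Suppose that (b) holds, so that there is an arc $t'y\notin F'$ with $y\notin K^{*}$. By (A), the set $F'\cup\{t'y\}$ is a $\sigma$-subgraph with end $y$. Thus $y\in X$, and so $y\ne z$. This subgraph still has the same arcs incident with $z$, and after $z$ is deleted the component of its end contains $K^{*}\cup\{y\}$. This contradicts the choice of $F^{*}$.

Hence (a) holds. Every arc of $F'$ which enters $K^{*}$ has tail $z$, so $F'$ contains an arc $zt'$. If a second arc of $F'$ joined $z$ and $K^{*}$, in either direction, then $F'\sm\{zt'\}$ would be connected, because $F'[K^{*}]$ is connected. By (B) we would then have $z\in X$. So $zt'$ is the only arc of $F'$ between $z$ and $K^{*}$, and therefore also the only arc of $F$ between $z$ and $K^{*}$.

Since $F$ is connected, it has at least one arc between $z$ and $K$. As $K\subseteq K^{*}$, this arc must be $zt'$. This proves (i), and $F'$ is the subgraph required in (ii).
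\end{proof}

\begin{lemma}\label{nocut}
If $z\in V\sm X$ and $F$ is a $\sigma$-subgraph, then $F-z$ is connected.
\end{lemma}

\begin{proof}
Suppose not, and let $L$ be a component of $F-z$ which does not contain the end of $F$. Put $K=V\sm L$. Every component of $F-z$ is joined to $z$ by an arc of $F$, so $F[K]$ is connected. Apply Lemma \ref{rebuild} to $F$ and $K$, and let $F'$ and $t'$ be the resulting subgraph and its end.

Every arc of $F$ which enters $K$ has head $z$, whereas $t'\ne z$ because $t'\in X$. So (b) holds, and there is an arc $t'y\notin F'$ with $y\in L$. By (A), the set $F''=F'\cup\{t'y\}$ is a $\sigma$-subgraph with end $y$.

Let $C$ be the component of $F'[K]-z$ which contains $t'$. Since $F'[K]$ is connected, $F''$ has an arc between $z$ and $C$. The arcs of $F$ which meet $L$ all belong to $F''$. Thus $F''[L]$ is connected, and $F''$ has an arc between $z$ and $L$. The disjoint sets $C$ and $L$ are joined by $t'y$, so both lie in the component of $F''-z$ which contains $y$. This component is joined to $z$ by two arcs, contrary to Lemma \ref{onearc}(i).
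\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Proposition \ref{move}]
Let $Y=V\sm X$. By Lemmas \ref{onearc}(i) and \ref{nocut}, in every $\sigma$-subgraph each vertex of $Y$ has out-degree one and in-degree zero. This has three consequences.

First, $\sigma(z)=1$ for every $z\in Y$. Indeed, $z$ is not the end of any $\sigma$-subgraph $F$, so $\sigma(z)=\partial F(z)=1$. Hence
\begin{equation}\label{sigmaX}
\sigma(X)=1-|Y|\, .
\end{equation}

Second, $D$ has no arc $uz$ with $u\in X$ and $z\in Y$. For such an arc, take a $\sigma$-subgraph $F$ with end $u$. The arc $uz$ is not in $F$, since $z$ has in-degree zero in $F$. Then (A) gives $z\in X$, which is false. Hence
\begin{equation}\label{closed}
d^{+}(X)=0\, .
\end{equation}

Third, $Y$ is independent. Suppose that $zz'$ is an arc of $D$ with $z,z'\in Y$. By Lemma \ref{onearc}(ii) there is a $\sigma$-subgraph $F$, with end $t$, in which the only arc incident with $z$ is an arc $zt$. Consider
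\begin{equation*}
F':=\big(F\sm\{zt\}\big)\cup\{zz'\}\, .
\end{equation*}
By Lemma \ref{nocut} the subgraph $F-z$ is connected, so $F'$ is connected. Its imbalance is $\partial F+\one_{t}-\one_{z'}=\sigma-\one_{z'}$. Thus $z'\in X$, which is false. Hence
\begin{equation}\label{indep}
\alpha(D-X)=|Y|\, .
\end{equation}

Since $X$ is non-empty and disjoint from $M$, we may apply $(\star)$ with $Z=X$. By (\ref{sigmaX}), (\ref{closed}) and (\ref{indep}), which also hold when $Y$ is empty, we obtain
\begin{equation*}
0=d^{+}(X)\ \ge\ \sigma(X)+\alpha(D-X)=(1-|Y|)+|Y|=1\, .
\end{equation*}
This contradiction proves the proposition.
\end{proof}

\section{Prescribed Ends and Prescribed Arcs}\label{prescribedsec}

Both parts of Theorem \ref{prescribed} follow from Theorem \ref{general} with a suitable function $b$. In the second part it matters that (\ref{cutcond}) involves only the independence number of $D-Z$. Because of this, each prescribed arc costs at most one unit in any given cut.

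\begin{proof}[Proof of Theorem \ref{prescribed}]
For (i), let $b=\one_{x}-\one_{y}$. Then $b(Z)\le 1$ for every $Z$, so (\ref{cutcond}) holds. By Euler's theorem, a connected spanning subgraph with imbalance $b$ is the arc set of a spanning trail from $x$ to $y$.

For (ii), let $D'$ be obtained from $D$ by deleting the arcs of $P\cup Q$, and let $b=-\partial P$. Fix a non-empty proper subset $Z$ of $V$. Since $b(Z)=d^{-}_{P}(Z)-d^{+}_{P}(Z)$, we have
\begin{equation*}
d^{+}_{D'}(Z)-b(Z)=d^{+}_{D}(Z)-d^{+}_{Q}(Z)-d^{-}_{P}(Z)\, .
\end{equation*}
Let $r$ be the number of arcs of $P\cup Q$ with both ends outside $Z$. Deleting an arc raises the independence number by at most one, so $\alpha(D'-Z)\le\alpha(D)+r$. The quantities $d^{+}_{Q}(Z)$, $d^{-}_{P}(Z)$ and $r$ count disjoint subsets of $P\cup Q$. Therefore
\begin{equation*}
d^{+}_{D'}(Z)-b(Z)-\alpha(D'-Z)\ \ge\ \lambda(D)-\alpha(D)-|P|-|Q|\ \ge\ 0\, .
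\end{equation*}
By Theorem \ref{general}, there is a connected set $F\subseteq E(D')$ with $\partial F=-\partial P$. The set $F\cup P$ is connected and has imbalance zero, and an Euler tour of it is the required trail.
\end{proof}

\section{Examples}\label{examplesec}

A single family of oriented graphs shows that Theorems \ref{main} and \ref{prescribed} are sharp. It uses the standard obstruction to covering a digraph by disjoint closed trails (compare \cite{BM}): an independent set, each visit to which must be paid for by an arc of one small cut.

Let $k\ge 1$ and $\ell\ge 0$ be integers, and let $m\ge \max\{\ell,1\}$. Take disjoint sets $A$, $B$ and $I$ with $|A|=|B|=2m+1$ and $|I|=k$, and place a regular tournament on each of $A$ and $B$. Choose a matching of size $\ell$ between $A$ and $B$, and direct its edges from $B$ to $A$. We call these the \emph{return arcs}. Direct all other pairs between $A$ and $B$ from $A$ to $B$. Finally, add all arcs from $A$ to $I$ and all arcs from $I$ to $B$. Denote the resulting oriented graph by $D_{k,\ell}$.

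\begin{lemma}
We have $\alpha(D_{k,\ell})=k$ and $\lambda(D_{k,\ell})=\ell$.
\end{lemma}

\begin{proof}
The non-adjacent pairs are exactly the pairs inside $I$, which gives the first statement. For the second, note that $d^{+}(B)=\ell$, and let $Z$ be any non-empty proper set of vertices.

In a regular tournament every cut has equally many arcs in its two directions, so a regular tournament on $2m+1$ vertices has arc-connectivity $m$. Thus $d^{+}(Z)\ge m\ge\ell$ if $Z$ splits $A$ or $B$. Suppose that it splits neither. If $Z$ contains $B$ but not $A$, then the $\ell$ return arcs leave $Z$. If it contains $A$ but not $B$, then at least $(2m+1)^{2}-\ell\ge\ell$ arcs leave $Z$. If it contains both, then it misses a vertex of $I$, and if it contains neither, then $Z\subseteq I$. In these last two cases $d^{+}(Z)\ge 2m+1$.
\end{proof}

Let $F$ be a connected spanning subgraph of $D_{k,\ell}$ whose imbalance vanishes on $I$. Suppose that $F$ contains at least $p$ arcs from $A$ to $B$, and omits at least $q$ return arcs. Each vertex of $I$ is the tail of an arc of $F$, and this arc enters $B$. Hence
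\begin{equation}\label{count}
\partial F(B)=d^{+}_{F}(B)-d^{-}_{F}(B)\le(\ell-q)-(k+p)\, .
\end{equation}

A spanning closed trail has $\partial F(B)=0$, and so it requires $\ell\ge k$. Thus $D_{k,k-1}$ is not supereulerian, and Theorem \ref{main} is sharp. A spanning trail from a vertex of $B$ to a vertex of $A$ has $\partial F(B)=1$, and so it requires $\ell\ge k+1$. Thus $D_{k,k}$ shows that Theorem \ref{prescribed}(i) is sharp. Finally, let $\ell=k+p+q-1$, let $P$ consist of $p$ arcs from $A$ to $B$, and let $Q$ consist of $q$ return arcs. By (\ref{count}) no spanning closed trail contains $P$ and avoids $Q$, so Theorem \ref{prescribed}(ii) is sharp.

\section{Concluding Remarks}\label{concsec}

Since parallel arcs are allowed, Theorem \ref{main} also says something when the arc-connectivity is smaller than the independence number. Let $D$ be strongly connected, and replace each arc by $\lceil\alpha(D)/\lambda(D)\rceil$ parallel copies. The theorem applies to the new digraph. It follows that $D$ has a spanning closed walk which uses each arc at most $\lceil\alpha(D)/\lambda(D)\rceil$ times. This is again sharp, since a spanning closed walk of $D_{k,\ell}$ traverses return arcs at least $k$ times in total.

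Our proof can be read as a recursive procedure for finding the trail. However, each instance may call for many smaller ones, and we do not obtain a polynomial bound on the running time.

\begin{question}
Is there a polynomial time algorithm which finds a spanning closed trail in every digraph with $\lambda(D)\ge\alpha(D)$?
\end{question}

Theorem \ref{prescribed}(i) shows that prescribing both ends of a spanning trail costs one unit of connectivity. One may expect that leaving both ends free saves one unit.

\begin{question}
Does every digraph with $\lambda(D)\ge\alpha(D)-1$ have a spanning trail?
\end{question}

The answer is yes for $\alpha(D)\le 2$. Indeed, every tournament has a Hamilton path, and Chen and Manalastas \cite{CM} proved the same for strongly connected digraphs with independence number two. The oriented graphs $D_{k,k-2}$ show that one could not save more.

Finally, our argument does not control how often the trail visits a vertex. It is natural to ask how close one can come to a Hamilton cycle under the original hypothesis of Chv\'atal and Erd\H os.

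\begin{question}
Let $D$ be a digraph whose strong vertex-connectivity is at least $\alpha(D)$. Does $D$ have a spanning closed trail which visits each vertex at most twice?
\end{question}

\end{document}
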